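\documentclass[a4paper, abstract, 12pt]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\let\mb\mathbb
\let\ve\varepsilon
\let\vp\varphi
\let\pt\partial
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\LARGE Escape, trapping and the unique unstable orbit
for a generalized derivative nonlinear Schr\"odinger equation
in the borderline case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the flow of a generalized derivative nonlinear Schr\"odinger equation near its solitary waves of borderline speed, which are known to be orbitally unstable.
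We show that the instability is one-sided, decide it for every direction of perturbation outside a subspace of codimension two, and find the exact asymptotics of the escape time.
We also prove that, up to symmetries, exactly one solution emanates from the solitary wave, and that all escaping solutions follow it.
\end{abstract}

\section{Introduction} \label{sec:in}

This paper concerns the equation
\begin{equation} \label{gDNLS}
i\pt_tu+\pt_x^2u+i|u|^{2\sigma}\pt_xu=0,\quad (t,x)\in\mb R\times\mb R,
\end{equation}
with $1<\sigma<2$. It generalizes a model for Alfv\'en waves, in which $\sigma=1$ (see \cite{MOMT76}).
For each $\omega=(\omega_0,\omega_1)$ with $\omega_1^2<4\omega_0$, it has the solitary wave $e^{i\omega_0t}\phi_\omega(x-\omega_1t)$, where
\begin{align*}
\phi_\omega(x)&=\vp_\omega(x)\exp i\left(\frac{\omega_1}2x-\frac1{2\sigma+2}\int_0^x\vp_\omega(y)^{2\sigma}\,dy\right),\\
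\vp_\omega(x)^{2\sigma}&=\frac{(\sigma+1)(4\omega_0-\omega_1^2)}{2\sqrt{\omega_0}\cosh(\sigma\sqrt{4\omega_0-\omega_1^2}\,x)-\omega_1}.
\end{align*}

All function spaces are taken over the real field. We write $(v,w)=\Re\int v\bar w\,dx$, we denote the corresponding duality pairing by $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$ is the norm of $H^1=H^1(\mb R)$.
For $s,\xi\in\mb R^2$ put
\[
T(s)v=e^{is_0}v(\cdot-s_1),\quad B_0=1,\quad B_1=i\pt_x,\quad B_\xi=\xi_0B_0+\xi_1B_1,
\]
so that $T(s)=e^{iB_s}$.

We rely on the Cauchy theory of Hayashi and Ozawa \cite[Sections 2 and 4]{HO16}.
Each $u_0\in H^1$ gives rise to a unique maximal solution $u\in C(I,H^1)\cap L^4_{\rm loc}(I,W^{1,\infty})$. The local existence time is bounded below in terms of $\|u_0\|$, and $u$ depends continuously on $u_0$ in $H^1$, uniformly on compact subintervals of $I$. If $u_0\in H^2$, then $u$ is continuous in $H^2$ for a time bounded below in terms of $\|u_0\|_{H^2}$.
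The equation reads $i\pt_tu=E'(u)$, and it conserves
\[
E(u)=\frac12\|\pt_xu\|_{L^2}^2-\frac1{2\sigma+2}(i\pt_xu,|u|^{2\sigma}u),\qquad
Q_\xi(u)=\frac12(B_\xi u,u)\quad(\xi\in\mb R^2).
\]
The profile $\phi_\omega$ is a critical point of $S_\omega=E+Q_\omega$. With $Q_j(u)=\frac12(B_ju,u)$, the function $d(\omega)=S_\omega(\phi_\omega)$ satisfies $d'(\omega)=(Q_0(\phi_\omega),Q_1(\phi_\omega))$.

\begin{definition}
Let $\dist(u)=\inf_{s\in\mb R^2}\|u-T(s)\phi_\omega\|$ and $U_\ve=\{\,u\in H^1\mid\dist(u)<\ve\,\}$.
The \textit{escape time} of the solution $u$ with $u(0)=u_0$ is
\[
t_\ve(u_0)=\inf\{\,t\ge0\mid u(t)\notin U_\ve\,\}\in[0,\infty].
\]
We call the solitary wave \textit{unstable} if, for some $\ve>0$, every $U_\delta$ contains a point $u_0$ with $t_\ve(u_0)<\infty$, and \textit{stable} otherwise.
\end{definition}

For $\sigma=1$ all these waves are stable, by Guo and Wu \cite{GW95} and Colin and Ohta \cite{CO06}.
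For $1<\sigma<2$, Liu, Simpson and Sulem \cite{LSS13} applied the theory of Grillakis, Shatah and Strauss \cite{GSS1,GSS2} and reduced the question to the sign at $z=\omega_1/(2\sqrt{\omega_0})$ of
\begin{align*}
F_\sigma(z)&=(\sigma-1)^2\left[\int_0^\infty(\cosh y-z)^{-1/\sigma}dy\right]^2\\
&\qquad-\left[\int_0^\infty(\cosh y-z)^{-1/\sigma-1}(z\cosh y-1)\,dy\right]^2.
\end{align*}
They found numerically that $F_\sigma$ has a single zero $z_0$, and concluded stability for $z<z_0$ and instability for $z>z_0$.
At $z=z_0$ the matrix $d''(\omega)$ is singular. Fukaya \cite{F} proved instability in this borderline case for $3/2\le\sigma<2$, building on Ohta \cite{Ohta11} and Maeda \cite{Maeda12}.
Guo, Ning and Wu \cite{GNW} and, independently, Miao, Tang and Xu \cite{MTX} then covered all $1<\sigma<2$. See \cite{LN} for the endpoint $z=1$, and \cite{FH} for degenerate solitons of a related $L^2$-critical equation.

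The results on the borderline case exhibit particular families of escaping solutions. Here we determine which perturbations escape, how long they take, and which path they follow.
We first remove the numerical input.

\begin{proposition} \label{thr}
Let $1<\sigma<2$. Then $F_\sigma$ has exactly one zero $z_0\in(-1,1)$. It is negative on $(-1,z_0)$ and positive on $(z_0,1)$.
If $\omega_1=2z_0\sqrt{\omega_0}$ and $\xi$ is a positive multiple of $(\sqrt{\omega_0},1)$, then
\[
d''(\omega)\xi=0,\quad Q_\xi(\phi_\omega)>0,\quad
\nu:=\frac{d^3}{d\lambda^3}d(\omega+\lambda\xi)\Big|_{\lambda=0}<0.
\]
\end{proposition}

The second half is essentially contained in \cite{F,GNW}. We include a short proof because we need the signs.

From now on $1<\sigma<2$ and $\omega_1=2z_0\sqrt{\omega_0}$, and we abbreviate $\phi=\phi_\omega$, $S=S_\omega$, $L=S''(\phi)$.
Let $\psi=\pt_\lambda\phi_{\omega+\lambda\xi}|_{\lambda=0}$. By Lemma \ref{lin} below, there is a unique $\zeta\perp\ker L$ with $L\zeta=i\psi$, and $m:=(i\psi,\zeta)$ is positive.
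Since $\nu$ is cubic and $m$ is quadratic in $\xi$, we can fix the length of $\xi$ by requiring
\begin{equation} \label{norm}
\nu=-2m.
\end{equation}
We define two conserved quantities and two linear functionals on $H^1$ by
\begin{gather*}
q(u)=\frac{Q_\xi(u)-Q_\xi(\phi)}m,\qquad h(u)=\frac{S(u)-S(\phi)}m,\\
\ell_1(\eta)=\frac{(B_\xi\phi,\eta)}m,\qquad \ell_2(\eta)=\frac{(i\psi,\eta)}m.
\end{gather*}
Note that $q(\phi+\eta)=\ell_1(\eta)+O(\|\eta\|^2)$ and $h(u)=O(\dist(u)^2)$.

\begin{theorem} \label{t1}
There exist $\ve_1,\delta_1,K>0$ such that the following hold for every solution $u$ with $u(0)=u_0\in U_{\ve_1}$.
\begin{enumerate}
\item If $q(u_0)\ge0$ and $q(u_0)>Kh(u_0)$, then $u$ leaves $U_{\ve_1}$ in both time directions.
\item If $-\delta_1<q(u_0)<-K\dist(u_0)^{4/3}$, then $u$ is global and
\[
\sup_{t\in\mb R}\dist(u(t))\le K|q(u_0)|^{1/2}.
\]
\end{enumerate}
\end{theorem}

In the next statement, $\sim$ means that the ratio tends to $1$, $\|\ell_1\|$ is the norm of $\ell_1$ as a functional on $H^1$, and
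\[
\tau_1=\int_0^\infty\frac{dy}{\sqrt{2y+2y^3/3}},\qquad
\tau_2=\int_0^\infty\frac{dy}{\sqrt{1+2y^3/3}}.
\]

\begin{theorem} \label{t2}
Let $0<\ve\le\ve_1$ and $\eta\in H^1$. The following hold as $\delta\downarrow0$.
\begin{enumerate}
\item If $\ell_1(\eta)<0$, then the solution starting at $\phi+\delta\eta$ is global, and $\dist(u(t))=O(\delta^{1/2})$ uniformly in $t\in\mb R$.
\item If $\ell_1(\eta)>0$, then $t_\ve(\phi+\delta\eta)\sim\tau_1(\ell_1(\eta)\delta)^{-1/4}$.
\item If $\ell_1(\eta)=0$, then
\[
t_\ve(\phi+\delta\eta)\sim
\begin{cases}
\tau_2|\ell_2(\eta)\delta|^{-1/3}&\text{if }\ell_2(\eta)>0,\\
2\tau_2|\ell_2(\eta)\delta|^{-1/3}&\text{if }\ell_2(\eta)<0.
\end{cases}
\]
\item $\inf_{u_0\in U_\delta}t_\ve(u_0)\sim\tau_1(\|\ell_1\|\delta)^{-1/4}$.
\end{enumerate}
\end{theorem}

For example, $(1+\delta)\phi$ escapes after a time of order $\delta^{-1/4}$, while $(1-\delta)\phi$ stays close to the orbit of $\phi$ forever.

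\begin{theorem} \label{t3}
There is a solution $W\in C((-\infty,0],H^2)$ of \eqref{gDNLS} with the following properties.
\begin{enumerate}
\item For a suitable function $s(t)$,
\[
T(-s(t))W(t)=\phi+\frac6{t^2}\psi+o(t^{-2})\quad\text{in $H^1$ as $t\to-\infty$}.
\]
\item Let $u$ be an $H^1$ solution with $\dist(u(t))\to0$ as $t\to-\infty$. Then $u(t)=T(s+\omega t)\phi$ or $u(t)=T(s)W(t+a)$ for some $s\in\mb R^2$ and $a\in\mb R$.
\item Let $0<\ve\le\ve_1$, and let $u_n$ be $H^1$ solutions with $\dist(u_n(0))\to0$ and $t_\ve(u_n(0))<\infty$. Then there exist $t_n\to\infty$ and $s_n\in\mb R^2$ such that
\[
T(s_n)u_n(t_n+\cdot)\to W\quad\text{in }C(J,H^1)
\]
for every compact subinterval $J$ of the maximal existence interval of $W$.
\end{enumerate}
\end{theorem}

\begin{remark}
Each of Theorem \ref{t1} (i) and Theorem \ref{t2} (ii) contains the instability theorems of \cite{F,GNW,MTX}.
The data used in \cite{F} satisfy $q=0$ and $h<0$. They have the form $\phi\pm\delta\psi+O(\delta^2)$, and Proposition \ref{exit} shows that their escape time is of order $\delta^{-1/2}$.
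The exponent $4/3$ in Theorem \ref{t1} (ii) is optimal; see Remark \ref{sharp}.
\end{remark}

\begin{remark}
We do not classify all the directions with $\ell_1(\eta)=\ell_2(\eta)=0$, for which radiation enters at leading order. We also do not know whether $W$ blows up forward in time.
\end{remark}

The proofs reduce the flow to the equation $\ddot\lambda=\lambda^2+q$.
An equation of this type was derived formally for semilinear Schr\"odinger equations by Pelinovsky, Afanasjev and Kivshar \cite{PAK96}. The underlying Jordan chain and normal form appear in the instability proofs of Comech and Pelinovsky \cite{CP03} and of Comech, Cuccagna and Pelinovsky \cite{CCP07}. Cuccagna and Maeda \cite{CM} justified the oscillatory regime over long times near a ground state of minimal mass.
Our variable $b\approx\dot\lambda$ is the Lyapunov functional of \cite{GSS1,Ohta11,F}.

Theorem \ref{t3} is modelled on the threshold solutions of Duyckaerts and Merle \cite{DM09}, and the construction by compactness goes back to Merle \cite{Merle90}. Unlike in \cite{DM09}, there is no exponential dichotomy, and the nonlinearity loses a derivative and has limited smoothness. We handle this with one identity for the relative action of two solutions. It yields uniqueness and, when combined with Kato's idea of differentiating in time \cite{Kato87}, the regularity of $W$.

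Section \ref{sec:red} derives the reduced system. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec:esc}, Theorem \ref{t3} in Section \ref{sec:W}, and Proposition \ref{thr} in Appendix \ref{sec:app}.

\section{Reduction to a planar system} \label{sec:red}

We write
\[
S'(u)=L_0u-G(u),\quad L_0=-\pt_x^2+\omega_0+i\omega_1\pt_x,\quad G(u)=i|u|^{2\sigma}\pt_xu.
\]
Since $\omega_1^2<4\omega_0$, the form $\langle L_0v,v\rangle$ is equivalent to $\|v\|^2$.
The function $z\mapsto|z|^{2\sigma}$ is $C^2$ on $\mb C$. Hence $G\in C^2(H^1,L^2)$, and $G$, $G'$, $G''$ are bounded on bounded sets.
In particular, $S\in C^3(H^1,\mb R)$ for every $\sigma>1$, although \cite[Remark 1]{F} restricts this property to $\sigma\ge3/2$. (Differentiability of third order at $\phi$ is used in \cite{MTX}.)

The goal of this section is the following proposition. In it, $o(1)$ stands for a quantity that tends to zero uniformly as $\dist(u)\to0$.

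\begin{proposition} \label{red}
There exist $\ve_0,k,C>0$ with the following properties.
\begin{enumerate}
\item There is a continuous map $s\colon U_{\ve_0}\to(\mb R/2\pi\mb Z)\times\mb R$ such that $v(u)=T(-s(u))u-\phi$ is invariant under $T$ and
\[
(v,iB_0\phi)=(v,iB_1\phi)=0,\quad \dist(u)\le\|v\|\le C\dist(u).
\]
If $\|u-\phi\|<\ve_0$, then $|s(u)|\le C\|u-\phi\|$, and $s(u)=0$ when $u-\phi$ is orthogonal to $iB_0\phi$ and $iB_1\phi$.
\item Put
\[
\lambda=-\frac{(v,i\zeta)}m,\quad b=\frac{(v,i\psi)}m,\quad w=v-\lambda\psi.
\]
Along any solution with values in $U_{\ve_0}$,
\begin{equation} \label{ode}
\dot s=\omega+\Gamma(v),\quad \dot\lambda=b+g(v),\quad \dot b=q+f(v).
\end{equation}
Here $\Gamma$, $f$, $g$ are $C^2$ near $0\in H^1$ and vanish at $0$, and
\[
f'(0)=g'(0)=0,\quad f''(0)(\psi,\psi)=2.
\]
\item For $u\in U_{\ve_0}$,
\begin{equation} \label{en}
k\|w\|^2\le h+q\lambda+\frac{\lambda^3}3+Cq^2+o(1)|\lambda|^3.
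\end{equation}
\end{enumerate}
\end{proposition}

The only spectral information that we use is the following.

\begin{lemma}[{\cite[Theorem 3.1 and Proposition 3.6]{LSS13}}] \label{spec}
The kernel of $L$ is spanned by $iB_0\phi$ and $iB_1\phi$. The form $\langle L\cdot,\cdot\rangle$ is positive definite on a subspace of $H^1$ of codimension three.
\end{lemma}

\begin{lemma} \label{lin}
Let $\xi$ be any positive multiple of $(\sqrt{\omega_0},1)$.
\begin{enumerate}
\item We have $L\psi=-B_\xi\phi$, $(B_j\phi,\psi)=(iB_j\phi,\psi)=0$ for $j=0,1$, and
\[
\nu=\langle S'''(\phi)(\psi,\psi),\psi\rangle+3(B_\xi\psi,\psi).
\]
\item There is a unique $\zeta\in H^1$ orthogonal to $\ker L$ with $L\zeta=i\psi$. It satisfies $(B_j\phi,\zeta)=0$ for $j=0,1$, and $m=(i\psi,\zeta)>0$.
\item There exist $c,C>0$ such that
\[
\langle Lw,w\rangle\ge c\|w\|^2-C(B_\xi\phi,w)^2
\]
for all $w\in H^1$ orthogonal to $iB_0\phi$, $iB_1\phi$ and $i\zeta$.
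\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Rv(x)=\overline{v(-x)}$. Call $v$ even if $\mathcal Rv=v$ and odd if $\mathcal Rv=-v$.
Even and odd functions are orthogonal, and multiplication by $i$ exchanges them.
Every profile $\phi_\omega$ is even, and $\mathcal R$ preserves $S$ and commutes with $B_j$. Thus $\mathcal R$ commutes with $L$, and $\psi$ and $B_j\phi$ are even.

(i) Parity gives $(iB_j\phi,\psi)=0$, and $d''(\omega)\xi=0$ means $(B_j\phi,\psi)=0$.
The other identities are obtained as in \cite{F}. Put $\psi_2=\pt_\lambda^2\phi_{\omega+\lambda\xi}|_{\lambda=0}$ and differentiate $S'_{\omega+\lambda\xi}(\phi_{\omega+\lambda\xi})=0$ twice. This gives
\[
L\psi=-B_\xi\phi,\quad L\psi_2=-S'''(\phi)(\psi,\psi)-2B_\xi\psi.
\]
It remains to observe that
\[
\nu=\frac{d^2}{d\lambda^2}Q_\xi(\phi_{\omega+\lambda\xi})\Big|_{\lambda=0}=(B_\xi\psi,\psi)-\langle L\psi_2,\psi\rangle.
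\]

(ii) We first claim that
\begin{equation} \label{star}
(B_\xi\phi,w)=0,\quad\langle Lw,w\rangle\le0
\quad\Longrightarrow\quad w\in\mb R\psi+\ker L.
\end{equation}
Indeed, by (i) the form of $L$ is nonpositive on $\mb Rw+\mb R\psi+\ker L$. By Lemma \ref{spec} this space has dimension at most three. Its subspace $\mb R\psi+\ker L$ already has dimension three, because $L\psi=-B_\xi\phi\ne0$. This proves the claim.

The coefficients of $G'(\phi)$ decay at infinity, so $G'(\phi)\colon H^1\to H^{-1}$ is compact and $L$ is a symmetric Fredholm operator.
By (i), $i\psi$ is orthogonal to $\ker L$. Hence $\zeta$ exists and is unique. By uniqueness $\zeta$ is odd, so $(B_j\phi,\zeta)=0$.
If $m=\langle L\zeta,\zeta\rangle\le0$, then \eqref{star} shows that the nonzero odd function $i\psi=L\zeta$ is a multiple of the even function $B_\xi\phi$. This is impossible.

(iii) Otherwise there are $w_n$ satisfying the orthogonality conditions, with $\|w_n\|=1$ and $\langle Lw_n,w_n\rangle+n(B_\xi\phi,w_n)^2\le1/n$.
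A weak limit $w$ of a subsequence satisfies the hypotheses of \eqref{star}, by the compactness of $G'(\phi)$.
Since $\psi\perp\ker L$ and $(\psi,i\zeta)=-m\ne0$, the orthogonality conditions force $w=0$.
Then $\langle L_0w_n,w_n\rangle\to0$ along the subsequence, which contradicts $\|w_n\|=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
(i) We have $(\phi,iB_j\phi)=0$, so the orthogonality conditions read $(u,T(s)iB_j\phi)=0$ for $j=0,1$.
At $(u,s)=(\phi,0)$, their Jacobian in $s$ is minus the Gram matrix of $iB_0\phi$ and $iB_1\phi$, which is invertible.
The implicit function theorem defines $s(u)$ near $\phi$, and $s(T(s')u)=s(u)+s'$ extends it to $U_{\ve_0}$.
The bound on $v$ follows from $\|v\|\le\|u-\phi\|+\|T(s(u))\phi-\phi\|$ and invariance.

(ii) A solution belongs to $C^1(I,H^{-1})$, so the equations $(u(t),T(s)iB_j\phi)=0$ are $C^1$ in $(t,s)$. Hence $s(u(t))$ has a $C^1$ lift to $\mb R^2$.
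With $\gamma=\dot s-\omega$, the function $V=\phi+v$ satisfies $i\dot V=S'(V)+B_\gamma V$. Therefore
\begin{equation} \label{test}
\frac d{dt}(v,i\chi)=-\langle S'(\phi+v)+B_\gamma(\phi+v),\chi\rangle,\quad\chi\in H^1.
\end{equation}
For $\chi=B_l\phi$ the left side vanishes, and we get
\[
\sum_{j=0}^1\gamma_j(B_j(\phi+v),B_l\phi)=-\langle S'(\phi+v),B_l\phi\rangle,\quad l=0,1.
\]
This system is uniquely solvable for small $v$. Its solution $\gamma=\Gamma(v)$ is $C^2$ and vanishes at $0$. Since $L\psi=-B_\xi\phi$, we have $\Gamma'(0)\psi=\xi$.
Put
\[
N(v)=S'(\phi+v)-Lv+B_{\Gamma(v)}v.
\]
This is a $C^2$ map into $L^2$ with $N(0)=0$, $N'(0)=0$ and $N''(0)(\psi,\psi)=S'''(\phi)(\psi,\psi)+2B_\xi\psi$.
We now take $\chi=\zeta$ and $\chi=\psi$ in \eqref{test}. Both are orthogonal to $B_j\phi$, and
\begin{equation} \label{qv}
(B_\xi\phi,w)=(B_\xi\phi,v)=mq-Q_\xi(v).
\end{equation}
We obtain \eqref{ode} with
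\[
g(v)=\frac{(N(v),\zeta)}m,\quad f(v)=-\frac{Q_\xi(v)+(N(v),\psi)}m.
\]
By Lemma \ref{lin} (i) and \eqref{norm}, $f''(0)(\psi,\psi)=-\nu/m=2$.

(iii) By Taylor's formula, \eqref{qv} and Lemma \ref{lin} (i),
\begin{align*}
mh&=\frac12\langle Lw,w\rangle-\lambda(mq-Q_\xi(v))+\frac16\langle S'''(\phi)(v,v),v\rangle+o(\|v\|^3)\\
&=\frac12\langle Lw,w\rangle-mq\lambda+\frac\nu6\lambda^3+O(\|v\|^2\|w\|)+o(\|v\|^3).
\end{align*}
Since $\lambda^2\|w\|\le|\lambda|^{1/2}(|\lambda|^3+\|w\|^2)$, both error terms are $o(1)(|\lambda|^3+\|w\|^2)$.
The function $w$ satisfies the orthogonality conditions of Lemma \ref{lin} (iii), and $(B_\xi\phi,w)^2\le C(q^2+\|v\|^4)$ by \eqref{qv}.
With \eqref{norm}, this gives \eqref{en}.
\end{proof}

We record some consequences. Clearly $|\lambda|+|q|\le C\dist(u)$, and $b=(w,i\psi)/m$. After decreasing $\ve_0$, the factor $o(1)$ in \eqref{en} is at most $1/6$ in absolute value, and
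\begin{gather}
|b|^2\le C\|w\|^2,\quad \|w\|^2\le C(|h|+|q\lambda|+q^2+|\lambda|^3),\quad |g(v)|\le C\|v\|^2, \label{wb}\\
|f(v)-\lambda^2|\le o(1)\|v\|^2+C\|v\|\|w\|\le\frac{\lambda^2}8+C'\|w\|^2. \label{fb}
\end{gather}

\section{Proofs of Theorems \ref{t1} and \ref{t2}} \label{sec:esc}

The number $\ve_1\in(0,\ve_0)$ is taken small enough for the finitely many requirements below.
A solution is bounded in $H^1$ while it stays in $U_{\ve_0}$, so it cannot cease to exist there.

\begin{proof}[Proof of Theorem \ref{t1}]
(i) For $u\in U_{\ve_1}$ with $q\ge0$, \eqref{en} gives $k\|w\|^2\le h+C\ve_1(q+\lambda^2)$.
By \eqref{ode} and \eqref{fb},
\[
\dot b\ge q+\frac78\lambda^2-C'\|w\|^2\ge\frac12(q-K_0h),\quad K_0=\frac{2C'}k.
\]
If $K\ge K_0$, the right side is a positive constant. Since $b$ is bounded on $U_{\ve_1}$, the solution leaves this set in both time directions.

(ii) Put $\rho=|q|^{1/2}$. Then $\dist(u_0)\le K^{-3/4}\rho^{3/2}$. For large $K$ and small $\delta_1$, it follows that $|\lambda(0)|<\rho$ and $|h|\le\rho^3/2$.
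As long as $u(t)\in U_{\ve_0}$ and $-3\rho\le\lambda(t)\le\rho$, \eqref{wb} gives $\|v\|\le C\rho<\ve_0/2$, with $C$ independent of $K$. On the same interval \eqref{en} gives
\[
\rho^2\lambda-\frac{\lambda^3}3\le\frac{\rho^3}2+o(\rho^3)\quad\text{as }\rho\to0.
\]
The left side equals $2\rho^3/3$ at $\lambda=\rho$ and $6\rho^3$ at $\lambda=-3\rho$. So for small $\delta_1$ neither value is attained, and the bound $\|v\|\le C\rho$ holds for all $t\in\mb R$.
\end{proof}

The last stage of the escape is described by the next lemma, which plays the role of the ejection lemma in \cite{NS11}.

\begin{lemma} \label{ej}
There exist $\theta,C>0$ with the following property. Let $u$ be a solution with $\dist(u(t))\le\ve_1$ on $[t',t'']$. Assume that at $t=t'$
\[
\lambda>0,\quad b>\frac12\lambda^{3/2},\quad|q|+|h|\le\theta\lambda^2.
\]
Then, for all $t\in[t',t'']$,
\[
\|v(t)\|\le C\lambda(t),\quad \lambda(t)^{-1/2}\ge\lambda(t'')^{-1/2}+\frac{t''-t}8.
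\]
\end{lemma}

\begin{proof}
At any time with $\lambda\ge\lambda(t')$, \eqref{wb} gives $\|w\|^2\le C(\theta+\ve_1)\lambda^2$.
For small $\theta$ and $\ve_1$, it follows from \eqref{ode}, \eqref{wb} and \eqref{fb} that
\[
\|v\|\le C\lambda,\quad\dot b\ge\frac34\lambda^2,\quad|\dot\lambda-b|\le\frac14\lambda^{3/2}.
\]
If in addition $b\ge\frac12\lambda^{3/2}$, then $\dot\lambda\ge\frac14\lambda^{3/2}$.
If $b=\frac12\lambda^{3/2}$, then
\[
\frac d{dt}\Bigl(b-\frac12\lambda^{3/2}\Bigr)\ge\frac34\lambda^2-\frac9{16}\lambda^2>0.
\]
Hence the inequalities $\lambda\ge\lambda(t')$ and $b>\frac12\lambda^{3/2}$ persist on $[t',t'']$. Integrating $\dot\lambda\ge\frac14\lambda^{3/2}$ finishes the proof.
\end{proof}

\begin{proposition} \label{exit}
Let $0<\ve\le\ve_1$. Let $u_n$ be solutions with $\dist(u_n(0))\to0$, and suppose that for some positive numbers $\rho_n\to0$,
\[
\left(\frac{\lambda_n(0)}{\rho_n},\frac{b_n(0)}{\rho_n^{3/2}},\frac{q(u_n)}{\rho_n^2},\frac{h(u_n)}{\rho_n^2}\right)\to(y_0,y_1,\kappa,0).
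\]
Let $\tau\in(0,\infty]$ be the forward existence time of the solution of
\[
y''=y^2+\kappa,\quad y(0)=y_0,\quad y'(0)=y_1.
\]
Then $t_n:=t_\ve(u_n(0))$ satisfies $\rho_n^{1/2}t_n\to\tau$.
If $\tau<\infty$, there is $C_1$ independent of $\ve$ such that, for large $n$,
\begin{equation} \label{prof}
\dist(u_n(t))\le\frac{C_1}{(t_n-t+\ve^{-1/2})^2}\quad(0\le t\le t_n),\qquad
\lambda_n(t_n)\ge\frac\ve{C_1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $Y_n(r)=\rho_n^{-1}\lambda_n(\rho_n^{-1/2}r)$ and $P_n(r)=\rho_n^{-3/2}b_n(\rho_n^{-1/2}r)$.
Fix $\tau'<\tau$ and $R=1+\max_{[0,\tau']}|y|$.
As long as $u_n\in U_\ve$ and $|Y_n|\le R$, \eqref{wb} gives $\|w_n\|=o(\rho_n)$, and hence $\|v_n\|\le CR\rho_n<\ve/2$ for large $n$.
By \eqref{ode}, \eqref{wb} and \eqref{fb}, we then have, uniformly as $n\to\infty$,
\[
Y_n'=P_n+o(1),\quad P_n'=Y_n^2+\kappa+o(1).
\]
Gronwall's inequality and a continuity argument show that $(Y_n,P_n)\to(y,y')$ uniformly on $[0,\tau']$, and that $u_n$ stays in $U_\ve$ up to the time $t_n'=\rho_n^{-1/2}\tau'$.
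Thus $\liminf\rho_n^{1/2}t_n\ge\tau$.

Suppose $\tau<\infty$. The quantity $\frac12(y')^2-\frac13y^3-\kappa y$ is constant and $y''\ge\kappa$. Hence $y\to+\infty$ and $y'/y^{3/2}\to\sqrt{2/3}$ as $r\uparrow\tau$.
If $\tau'$ is close to $\tau$, Lemma \ref{ej} therefore applies from the time $t_n'$ on, for large $n$. It gives $t_n\le t_n'+8\lambda_n(t_n')^{-1/2}$, so that
\[
\limsup_{n\to\infty}\rho_n^{1/2}t_n\le\tau'+8y(\tau')^{-1/2}.
\]
The right side tends to $\tau$ as $\tau'\uparrow\tau$.

Finally, fix one such $\tau'$, independently of $\ve$.
On $[t_n',t_n]$, \eqref{prof} follows from Lemma \ref{ej} and $\ve\le\|v_n(t_n)\|\le C\ve$.
On $[0,t_n']$, it follows from $\|v_n\|\le CR\rho_n$ and from $t_n+\ve^{-1/2}\le2\tau\rho_n^{-1/2}$, which holds for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $u_0=\phi+\delta\eta$ we have $s(u_0)=O(\delta)$ and $mb=(u_0,T(s(u_0))i\psi)$. Since $(\phi,i\psi)=(B_j\phi,\psi)=0$, we obtain
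\[
\lambda=O(\delta),\quad b=\delta\ell_2(\eta)+O(\delta^2),\quad q=\delta\ell_1(\eta)+O(\delta^2),\quad h=O(\delta^2).
\]
So (i) follows from Theorem \ref{t1} (ii).

For (ii), apply Proposition \ref{exit} with $\rho=(\ell_1(\eta)\delta)^{1/2}$. Then $(y_0,y_1,\kappa)=(0,0,1)$ and $(y')^2=2y+2y^3/3$, so $\tau=\tau_1$.

For (iii), take $\rho=|\ell_2(\eta)\delta|^{2/3}$. Then $(y_0,y_1,\kappa)=(0,\pm1,0)$ and $(y')^2=1+2y^3/3$.
For the plus sign, $\tau=\tau_2$. For the minus sign, $y$ first goes down to $-(3/2)^{1/3}$ and returns to $0$. This takes an additional time $\tau_2$, because
\[
2\int_0^1\frac{dx}{\sqrt{1-x^3}}=\frac23B\Bigl(\frac13,\frac12\Bigr)=\frac13B\Bigl(\frac13,\frac16\Bigr)=\int_0^\infty\frac{dx}{\sqrt{1+x^3}},
\]
where $B$ is the beta function.

The upper bound in (iv) follows from (ii), with $\|\eta\|<1$ and $\ell_1(\eta)$ close to $\|\ell_1\|$.
For the lower bound, let $\delta_n\to0$, $u_n(0)\in U_{\delta_n}$ and $\rho_n=\delta_n^{1/2}$.
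Every subsequence has a further subsequence to which Proposition \ref{exit} applies, with $y_0=y_1=0$ and $\kappa\le\|\ell_1\|$.
If $\kappa\le0$, then $y$ stays in $[-\sqrt{3|\kappa|},0]$ and $\tau=\infty$. If $\kappa>0$, then $\tau=\tau_1\kappa^{-1/4}\ge\tau_1\|\ell_1\|^{-1/4}$.
\end{proof}

\begin{remark} \label{sharp}
Let $u_0=\phi+\delta\zeta-c\delta^{4/3}\phi$ with $c>0$. Then $\dist(u_0)=O(\delta)$ and $q(u_0)\sim-c\ell_1(\phi)\delta^{4/3}$.
Proposition \ref{exit} applies with $\rho=\delta^{2/3}$ and $(y_0,y_1,\kappa)=(0,1,-c\ell_1(\phi))$. For small $c$ we have $\tau<\infty$, so the solution escapes.
Hence $4/3$ cannot be replaced by a larger exponent in Theorem \ref{t1} (ii).
\end{remark}

\section{Proof of Theorem \ref{t3}} \label{sec:W}

We compare two functions by means of the relative action
\[
H(u_1,u_2)=S(u_2)-S(u_1)-\langle S'(u_1),\Delta\rangle,\quad\Delta=u_2-u_1.
\]
On bounded subsets of $H^1$ we have $|(G'(u)\Delta,\Delta)|\le C\|\Delta\|^{3/2}\|\Delta\|_{H^{-1}}^{1/2}$. So Taylor's formula gives, on such sets,
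\begin{equation} \label{Hc}
c\|\Delta\|^2-C\|\Delta\|_{H^{-1}}^2\le H(u_1,u_2)\le C\|\Delta\|^2.
\end{equation}

\begin{lemma} \label{rel}
Let $u_1$, $u_2$ be solutions on an interval $I$ with values in $U_{\ve_0}$, and assume $u_1\in C(I,H^2)$.
Let $\alpha\in C^1(I,\mb R^2)$ and $\Delta=T(-\alpha)u_2-u_1$. Then
\[
\left|\frac d{dt}H(u_1,T(-\alpha)u_2)\right|\le C\|S'(u_1)\|_{L^2}(\|\Delta\|+|\dot\alpha|)\|\Delta\|.
\]
\end{lemma}

\begin{proof}
By invariance we may work with $V_1=T(-\omega t)u_1$, $V_2=T(-\omega t-\alpha)u_2$ and $\Delta=V_2-V_1$.
Put $Z=S'(V_1)\in C(I,L^2)$. Then
\[
\dot V_1=-iZ,\quad\dot\Delta=-iL_0\Delta+i(G(V_2)-G(V_1))-iB_{\dot\alpha}V_2.
\]
By the conservation of $S$, the function $H(V_1,V_2)+(Z,\Delta)$ is constant.
The symmetry of $S''$ and the mean value formula show that $\frac d{dt}(Z,\chi)=-(iZ,L_0\chi-G'(V_1)\chi)$ for $\chi\in H^2$.
Let $\Pi$ be the Fourier projection onto a bounded frequency interval. When we differentiate $(Z,\Pi\Delta)$, the two terms containing $L_0$ cancel, and we find
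\[
\frac d{dt}(Z,\Pi\Delta)=(iZ,G'(V_1)\Pi\Delta)-(i\Pi Z,G(V_2)-G(V_1))-(\Pi Z,iB_{\dot\alpha}V_2).
\]
We integrate in time and let $\Pi$ tend to the identity. Since $(Z,iB_jV_1)=0$ by the invariance of $S$, the result is
\[
\frac d{dt}H(V_1,V_2)=(iZ,G(V_2)-G(V_1)-G'(V_1)\Delta)+(Z,iB_{\dot\alpha}\Delta).
\]
The estimate follows because $G\in C^2(H^1,L^2)$ and $G''$ is bounded on bounded sets.
\end{proof}

\begin{lemma} \label{reg}
Let $u\in C([0,t_*),H^2)$ be a solution with values in $U_{\ve_0}$, and assume $S'(u(0))\in H^1$. Then, for $0\le t<t_*$,
\[
\|S'(u(t))\|\le C\Bigl(\|S'(u(0))\|+\sup_{[0,t]}\dist(u)\Bigr)\exp\left(C\int_0^t\|S'(u)\|_{L^2}\,dt'\right).
\]
\end{lemma}

\begin{proof}
Let $V=T(-\omega t)u$, $Z=S'(V)=i\dot V$ and $\Delta_a(t)=V(t+a)-V(t)$ for small $a>0$.

We first estimate $X(a)=\sup_{0\le a'\le a}\|\Delta_{a'}(0)\|$.
The map $S'\colon H^1\to H^{-1}$ is Lipschitz on bounded sets, so $\|Z(t)-Z(0)\|_{H^{-1}}\le CX(a)$ for $t\le a$. Hence
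\begin{align*}
H(V(0),V(a))&=-(Z(0),\Delta_a(0))=\int_0^a(Z(0),i(Z(t)-Z(0)))\,dt\le Ca\|Z(0)\|X(a),\\
\|\Delta_a(0)\|_{H^{-1}}&\le Ca(\|Z(0)\|+X(a)).
\end{align*}
By \eqref{Hc}, these bounds give $X(a)\le Ca\|Z(0)\|$ for small $a$.

Next we apply Lemma \ref{rel} with $u_1=u$, $u_2=u(\cdot+a)$ and the constant $\alpha=a\omega$.
Since $\|Z\|_{H^{-1}}\le C\dist(u)$, we obtain from \eqref{Hc}
\[
\|\Delta_a(t)\|^2\le Ca^2\Bigl(\|Z(0)\|^2+\sup_{[0,t+a]}\dist(u)^2\Bigr)+C\int_0^t\|Z\|_{L^2}\|\Delta_a\|^2\,dt'.
\]
We use Gronwall's inequality, divide by $a^2$ and let $a\downarrow0$. As $\Delta_a(t)/a\to-iZ(t)$ in $L^2$, the claim follows from the weak lower semicontinuity of the $H^1$ norm.
\end{proof}

\begin{lemma} \label{ex}
There is a solution $W\in C((-\infty,0],H^2)$ with values in $U_{\ve_1}$ such that $\dist(W(0))>0$ and
\begin{equation} \label{Wb}
\dist(W(t))+\|S'(W(t))\|\le C(1+|t|)^{-2},\quad t\le0.
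\end{equation}
In particular, $q(W)=h(W)=0$.
\end{lemma}

\begin{proof}
Let $u_n(0)=(1+1/n)\phi$, and let $\ve>0$ be small. The constants in this proof do not depend on $\ve$.
Since $\ell_1(\phi)=2Q_\xi(\phi)/m>0$, Proposition \ref{exit} applies as in the proof of Theorem \ref{t2} (ii). Thus $t_n=t_\ve(u_n(0))$ is of order $n^{1/4}$, and \eqref{prof} holds.
Put $\chi_n(t)=(t_n-t+\ve^{-1/2})^{-2}$. This function is increasing on $[0,t_n]$, and its integral is at most $\ve^{1/2}$.

The function $S'(u_n(0))$ is a multiple of $G(\phi)$, with $H^1$ norm $O(1/n)$. This is at most $\chi_n(0)$ for large $n$.
By Lemma \ref{reg}, as long as $t\le t_n$ and $u_n$ is continuous in $H^2$,
\[
\|S'(u_n(t))\|\le C\chi_n(t)e^{CJ_n(t)},\quad J_n(t)=\int_0^t\|S'(u_n)\|_{L^2}\,dt'.
\]
If $Ce^C\ve^{1/2}<1$, a continuity argument gives $J_n<1$, and so $\|S'(u_n(t))\|\le C\chi_n(t)$.
The identity $L_0u_n=S'(u_n)+G(u_n)$ now bounds $u_n$ in $H^2$, and then in $H^3$.
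Hence $u_n\in C([0,t_n],H^2)$, and these bounds hold on all of $[0,t_n]$. By the equation, $\pt_tu_n$ is bounded in $H^1$.

Let $W_n(t)=T(-s(u_n(t_n)))u_n(t_n+t)$ for $-t_n\le t\le0$.
By the Arzel\`a--Ascoli theorem, a subsequence converges in $H^2_{\rm loc}$, locally uniformly in time, and weakly in $H^3$ at each time.
The limit $W$ solves \eqref{gDNLS}. It is bounded in $H^3$ and Lipschitz in $H^1$, hence continuous in $H^2$.
The parameters $s(W_n(t))$ vanish at $t=0$ and are uniformly Lipschitz by \eqref{ode}, so we may assume that they converge too.
Weak lower semicontinuity then yields
\[
\dist(W(t))+\|S'(W(t))\|\le C(|t|+\ve^{-1/2})^{-2}.
\]
For small $\ve$ this proves \eqref{Wb} and $W(t)\in U_{\ve_1}$.

Finally, $W(0)-\phi$ is the weak limit of $v(u_n(t_n))$. It has norm at most $C\ve<\ve_0$ and is orthogonal to $iB_j\phi$, so it equals $v(W(0))$.
By \eqref{prof}, $\lambda(W(0))\ge\ve/C_1$. Hence $\dist(W(0))>0$.
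\end{proof}

Parts (ii) and (iii) of Theorem \ref{t3} will be proved together. For this purpose we consider sequences of solutions $u_n$ such that
\begin{equation} \label{seq}
\begin{gathered}
\dist(u_n(t))\le\ve_1\ \text{ for }-t_n\le t\le0,\quad t_n\to\infty,\\
q(u_n)\to0,\quad h(u_n)\to0,\quad\inf_n\dist(u_n(0))>0.
\end{gathered}
\end{equation}
The constant sequence $u_n=W$ is an example.

\begin{lemma} \label{asy}
Assume \eqref{seq}. Along a subsequence, $(\lambda_n,b_n)$ converges locally uniformly on $(-\infty,0]$ to a Lipschitz function $(\lambda,b)$, and
\[
\lambda(t)\sim6t^{-2},\quad\limsup_{n\to\infty}\|w_n(t)\|=O(|t|^{-3})\quad\text{as }t\to-\infty.
\]
\end{lemma}

\begin{proof}
The convergence follows from \eqref{ode} and the Arzel\`a--Ascoli theorem.
By \eqref{en}, $k\limsup\|w_n\|^2\le\frac13\lambda^3+\frac16|\lambda|^3$ at each time. Hence
\[
\lambda\ge0,\quad\limsup\|w_n\|\le C\lambda^{3/2},\quad\limsup\|v_n\|\le C\lambda,\quad|b|\le C\lambda^{3/2}.
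\]
In particular $\lambda(0)>0$.
We integrate \eqref{ode} and pass to the limit with Fatou's lemma, using \eqref{wb} and \eqref{fb}. For almost every $t$, this gives
\[
|\dot\lambda-b|\le C\lambda^2,\quad|\dot b-\lambda^2|\le e(\lambda)\lambda^2,
\]
where $e(\lambda)\le1/2$, and $e(\lambda)\to0$ as $\lambda\to0$.
Since $|\dot\lambda|\le C\lambda^{3/2}$, the function $\lambda$ never vanishes.
Since $b$ is bounded and $\dot b\ge\lambda^2/2$, the Lipschitz function $\lambda$ is square integrable.
Therefore $\lambda\to0$ and $b\to0$ as $t\to-\infty$, and $b$ is positive and increasing.

Let $\Lambda(t)=\sup_{t'\le t}\lambda(t')$. As $t\to-\infty$ we have $\lambda^2\dot\lambda=(1+o(1))b\dot b+O(\lambda^2)\dot b$. By integration,
\[
\frac{\lambda^3}3=(1+o(1))\frac{b^2}2+O(\Lambda^2b).
\]
Taking suprema and using $b\le C\Lambda^{3/2}$, we get $\Lambda^3\le Cb^2$ for large $|t|$. So the last term is $o(b^2)$.
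It follows that $\dot\lambda=(1+o(1))\sqrt{2/3}\,\lambda^{3/2}$, which integrates to $\lambda\sim6t^{-2}$.
\end{proof}

\begin{proposition} \label{rig}
Assume \eqref{seq}. Then there exist $R>0$ and $a<R$ such that, along a subsequence, $v(u_n(-R))\to v(W(a-R))$ in $H^1$.
\end{proposition}

\begin{proof}
We pass to the subsequence of Lemma \ref{asy}. Below, $t\le-R$, and $o(1)$ denotes a quantity that tends to zero as $R\to\infty$, uniformly in $t$.

Lemma \ref{asy} also applies to $W$. By the intermediate value theorem, for large $R$ there is $a=o(1)R$ with $\lambda(W(a-R))=\lambda(-R)$.
Let $\tilde W=W(\cdot+a)$, and mark its coordinates with a tilde. Then $\|S'(\tilde W(t))\|\le Ct^{-2}$ by \eqref{Wb}, and
\begin{equation} \label{both}
\|\tilde v(t)-6t^{-2}\psi\|+\limsup_{n\to\infty}\|v_n(t)-6t^{-2}\psi\|=o(1)t^{-2}.
\end{equation}
Write
\[
\Delta_n=v_n-\tilde v=\mu_n\psi+e_n,\quad\mu_n=\lambda_n-\tilde\lambda,\quad e_n=w_n-\tilde w,
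\]
and define
\[
A=\sup_{t\le-R}t^2\limsup_{n\to\infty}\|\Delta_n(t)\|.
\]
By \eqref{both}, $A$ is finite. We shall prove that $A\le o(1)A$. Then $A=0$ for large $R$, which is the assertion.

First, we estimate $e_n$.
Apply Lemma \ref{rel} with $u_1=\tilde W$, $u_2=u_n$ and $\alpha=s(u_n)-s(\tilde W)$. By \eqref{ode}, $|\dot\alpha|\le C\|\Delta_n\|$.
Thus $H_n=H(\phi+\tilde v,\phi+v_n)$ satisfies $|\dot H_n|\le Ct^{-2}\|\Delta_n\|^2$.
Integrate over $[t',t]$, let $n\to\infty$ using Fatou's lemma, and then let $t'\to-\infty$ using $|H_n|\le C\|\Delta_n\|^2$. We obtain
\[
\limsup_{n\to\infty}|H_n(t)|\le CA^2|t|^{-5}.
\]
On the other hand, by Taylor's formula and Lemma \ref{lin} (i),
\[
H_n=\frac12\langle Le_n,e_n\rangle-\mu_n(B_\xi\phi,e_n)+O\bigl((\|v_n\|+\|\tilde v\|)\|\Delta_n\|^2\bigr).
\]
By \eqref{qv}, $(B_\xi\phi,e_n)=mq(u_n)-Q_\xi(v_n)+Q_\xi(\tilde v)$, and hence $\limsup|(B_\xi\phi,e_n)|\le CAt^{-4}$.
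Lemma \ref{lin} (iii) applies to $e_n$ and gives
\begin{equation} \label{eb}
\limsup_{n\to\infty}\|e_n(t)\|\le CA|t|^{-5/2}.
\end{equation}

Next, we estimate $\mu=\lambda-\tilde\lambda$, the limit of $\mu_n$. Put $\beta=b-\tilde b$.
We have $\|g'(v)\|\le C\|v\|$ and $f'(v)=f''(0)v+o(\|v\|)$ as $v\to0$, and $f''(0)(\psi,\psi)=2$.
Subtract the equations \eqref{ode} for $u_n$ and $\tilde W$, integrate in time, and pass to the limit using \eqref{both} and \eqref{eb}. For almost every $t\le-R$ we find
\[
\dot\mu=\beta+O(At^{-4}),\quad\dot\beta=12t^{-2}\mu+o(1)At^{-4}.
\]
The function $X=3\mu+t\beta$ therefore satisfies
\[
\frac d{dt}(t^{-4}X)=o(1)A|t|^{-7},\quad\frac d{dt}(t^3\mu)=t^2X+O(A|t|^{-1}).
\]
Since $t^{-4}X\to0$ as $t\to-\infty$, the first equation gives $|X|\le o(1)At^{-2}$.
Since $\mu(-R)=0$, the second then gives $|\mu|\le o(1)At^{-2}$.
Together with \eqref{eb}, this proves $A\le o(1)A$.
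\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $W$ be the solution of Lemma \ref{ex}. Part (i) is Lemma \ref{asy} for the constant sequence $W$.

(ii) The conservation laws give $q(u)=h(u)=0$. After a translation in time, $u(t)\in U_{\ve_1}$ for $t\le0$.
If $\dist(u(0))=0$, then $u$ is a solitary wave. Otherwise Proposition \ref{rig} applies to the constant sequence $u$. It gives $u(-R)=T(s)W(a-R)$ for some $s$, and we conclude by uniqueness for the Cauchy problem.

(iii) By Theorem \ref{t2} (iv), $t_n^*=t_\ve(u_n(0))\to\infty$. Hence $u_n(t_n^*+\cdot)$ satisfies \eqref{seq} for large $n$.
By Proposition \ref{rig} and continuous dependence, every subsequence has a further subsequence along which $T(s_n)u_n(t_n^*-a)\to W(0)$, for some $a\in\mb R$ and $s_n\in\mb R^2$.
It follows that
\[
\inf_{s\in\mb R^2,\ t\ge t_n^*/2}\|T(s)u_n(t)-W(0)\|\to0
\]
along the whole sequence, where $t$ ranges over times at which $u_n$ is defined.
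Choose $(s_n,t_n)$ realizing this infimum up to $1/n$, and use continuous dependence once more.
\end{proof}

\appendix
\section{Proof of Proposition \ref{thr}} \label{sec:app}

For $-1<z<1$, let $p=1/\sigma$, $X=\cosh y-z$ and $I_n(z)=\int_0^\infty X^{-p-n}\,dy$.
Let $M(z)$ and $P(z)$ be the values of $Q_0$ and $Q_1$ at $\phi_{(1,2z)}$, and put $r=P/M$.
With $y=2\sigma\sqrt{1-z^2}\,x$, this profile has $\vp^{2\sigma}=2(\sigma+1)(1-z^2)/X$, and the $x$-derivative of its phase is $z-(1-z^2)/X$. Hence, for a constant $c_\sigma>0$,
\[
M=c_\sigma(1-z^2)^{p-1/2}I_0,\quad r=(1-z^2)\frac{I_1}{I_0}-z.
\]
Since $z\cosh y-1=zX-(1-z^2)$, we have
\begin{equation} \label{Fr}
F_\sigma=I_0^2\bigl((\sigma-1)^2-r^2\bigr).
\end{equation}

\begin{lemma} \label{ric}
On $(-1,1)$,
\begin{gather}
\sigma(1-z^2)r'=-(r^2+\sigma zr+\sigma-1),\quad
\sigma(1-z^2)M'=(r+(\sigma-1)z)M, \label{R}\\
r>1-\frac{\sigma(1+z)}2. \label{rl}
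\end{gather}
\end{lemma}

\begin{proof}
Integrate $\pt_y(X^{-p-1}\sinh y)$ over $(0,\infty)$ and use $\sinh^2y=X^2+2zX-(1-z^2)$. This gives
\[
(p+1)(1-z^2)I_2=pI_0+(2p+1)zI_1.
\]
Together with $I_n'=(p+n)I_{n+1}$ and $I_1/I_0=(r+z)/(1-z^2)$, it yields
\[
(1-z^2)r'=p-1-zr-pr^2,\quad(1-z^2)\frac{M'}M=pr+(1-p)z,
\]
which is \eqref{R}.
Integrating $\pt_y(X^{-p}\tanh(y/2))$ in the same way, we find
\begin{align*}
(1-r)I_0&=(1+z)\int_0^\infty(\cosh y-1)X^{-p-1}\,dy\\
&=\sigma(1+z)\int_0^\infty\frac{X^{-p}}{\cosh y+1}\,dy<\frac{\sigma(1+z)}2I_0.
\end{align*}
This proves \eqref{rl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thr}]
By \eqref{rl}, $r>-(\sigma-1)$ everywhere. So by \eqref{Fr}, $F_\sigma$ has the sign of $\sigma-1-r$.
Since $\sigma<2$, \eqref{rl} also shows that $r>\sigma-1$ near $z=-1$.
If $r\ge\sigma-1$ held on all of $(-1,1)$, then \eqref{R} would give $r'\le-(\sigma-1)/(\sigma(1-z^2))$ for $z\ge0$. This would force $r\to-\infty$ as $z\uparrow1$, which is absurd.
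Hence $r$ takes the value $\sigma-1$. At every point where it does, \eqref{R} gives
\begin{equation} \label{cross}
r'=-\frac{\sigma-1}{1-z}<0.
\end{equation}
So there is exactly one such point $z_0$, and $F_\sigma$ has the stated signs.

For general $\omega$ and $z=\omega_1/(2\sqrt{\omega_0})$, scaling gives
\[
d'(\omega)=\bigl(\omega_0^{(p-1)/2}M(z),\ \omega_0^{p/2}P(z)\bigr).
\]
In particular $Q_\xi(\phi_\omega)>0$ at $z=z_0$, because $P=(\sigma-1)M$ there.
By \eqref{R}, $\sigma(1-z^2)P'=-(zr+\sigma-1)M$, and hence $P'=(p-1)M-zM'$. Therefore
\[
d''(\omega)=\frac{\omega_0^{(p-1)/2}}2
\begin{bmatrix}P'/\omega_0&M'/\sqrt{\omega_0}\\M'/\sqrt{\omega_0}&P'\end{bmatrix}.
\]
Equivalently, for every $\xi\in\mb R^2$,
\begin{equation} \label{form}
\xi\cdot d''(\omega)\xi=\frac{\omega_0^{(p-1)/2}}2\left[\mu_+(z)\Bigl(\frac{\xi_0}{\sqrt{\omega_0}}+\xi_1\Bigr)^2+\mu_-(z)\Bigl(\frac{\xi_0}{\sqrt{\omega_0}}-\xi_1\Bigr)^2\right],
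\end{equation}
where
\[
\mu_+=\frac{P'+M'}2=\frac{(r-\sigma+1)M}{2\sigma(1+z)},\quad
\mu_-=\frac{P'-M'}2=-\frac{(r+\sigma-1)M}{2\sigma(1-z)}.
\]
Now let $z=z_0$. By homogeneity we may take $\xi=(\sqrt{\omega_0},1)$. Since $\mu_+(z_0)=0$, we have $d''(\omega)\xi=0$.
In \eqref{form}, keep $\xi$ fixed, replace $\omega$ by $\omega+\lambda\xi$, and differentiate at $\lambda=0$.
The term containing $\mu_-$ is $O(\lambda^2)$, and $dz/d\lambda=(1-z_0)/(2\sqrt{\omega_0})$. By \eqref{cross},
\[
\nu=\omega_0^{p/2-1}(1-z_0)\mu_+'(z_0)=-\omega_0^{p/2-1}\frac{(\sigma-1)M(z_0)}{2\sigma(1+z_0)}<0.\qedhere
\]
\end{proof}

\end{document}
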